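\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Rationality of Spectral Action by Interpolation]
{Polynomial Interpolation and Rationality of Spectral Action for
Robertson-Walker Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fathizadeh, Ghorbanpour and
Khalkhali, conjectured by Chamseddine and Connes, that each term $a_{2n}$
of the spectral action for a Robertson-Walker metric is $a(t)^{3-2n}$
times a polynomial with rational coefficients in the scale factor $a(t)$
and its first $2n$ derivatives. We realize $a_{2n}$ as the value at $-2$
of a polynomial whose values at $0,1,2,\dots$ have the required form by
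inspection. The proof uses no recursion, no pseudodifferential calculus
and no eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In noncommutative geometry \cite{Con} a metric is encoded by a Dirac
operator $D$, and the gravitational action is replaced by the spectral
action \cite{CCSAP}. On a spin manifold, the expansion of this action at
high energy is governed by the small time expansion of the kernel of
$e^{-sD^2}$. A basic example in cosmology is the Euclidean
Robertson-Walker metric
\[
g=dt^2+a(t)^2d\sigma^2,
\]
where $a$ is a smooth positive function and $d\sigma^2$ is the metric of
the unit sphere $\mathbb{S}^3$. Integrating the local heat coefficients
over the slice $\{t\}\times\mathbb{S}^3$, one obtains functions
$a_{2n}(t)$. Chamseddine and Connes \cite{CCRW} computed them up to
$a_{10}$ and conjectured that only rational coefficients occur at every
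order.

The conjecture was proved by Fathizadeh, Ghorbanpour and Khalkhali
\cite{FGK}, who showed that $a(t)^{2n-3}a_{2n}(t)$ is a polynomial over
$\mathbb{Q}$ in $a(t),\dots,a^{(2n)}(t)$. They derive a long recursion for
the symbol of the resolvent in Hopf coordinates, and then remove the
angular variables by means of Killing fields. Fan, Fathizadeh and Marcolli
\cite{FFM} treated Bianchi type-IX metrics by a lighter symbol calculation,
based on Wodzicki residues on products with flat tori. Their method was
applied to Robertson-Walker metrics in \cite{FM}. Fathizadeh, Kafkoulis and
Marcolli \cite{FKM}, continuing \cite{CCRW}, found explicit formulas for
all the terms from the Dirac spectrum of $\mathbb{S}^3$, the Feynman-Kac
formula, Poisson summation and Brownian bridge integrals.

The aim of this paper is a proof that needs none of these tools. In
coordinates $x$ centered at a point and orthonormal there, consider the
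numbers
\[
\frac{(-1)^{n+l}}{4^l\,(l+1)!\,(n+l)!}\,
\tr\big(D^{2n+2l}|x|^{2l}\big)(0),\qquad l=0,1,2,\dots.
\]
We show that they are the values of a polynomial in $l$, and that the value
of this polynomial at $l=-2$ is the $n$-th local heat coefficient. The
numbers themselves are obtained by differentiation alone, so in
stereographic coordinates their rationality can be read off from $D$.
Lagrange interpolation then proves the theorem. From heat kernel theory we
take only the classical existence of the small time expansion. No formula
for its coefficients is assumed, and nothing about their arithmetic.

The closest precedents for the method are due to Polterovich and Weingart.
Polterovich \cite{Pol1,Pol2} expressed heat coefficients through powers of
the operator applied to powers of the distance function, using the
Agmon-Kannai expansion of the resolvent. Weingart \cite{Wei} reproved and
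sharpened this formula in normal coordinates by comparing two expansions of
the heat operator applied to a test section. We borrow that comparison, and
Proposition \ref{interp}, which we prove in full, is a variant of their
formula. What we add is to read it as an interpolation, in a chart that
need not be normal, and to apply it to the conjecture. Because of the
freedom in the chart, neither geodesics nor curvature have to be computed.

In \S\ref{Dirac} we write down the Dirac operator. In \S\ref{Heat} we prove
the interpolation property and test it on the first two terms. The
conjecture is proved in \S\ref{Conjecture}, and \S\ref{Conclusions}
contains closing remarks.

\section{The Dirac Operator in Stereographic Coordinates}\label{Dirac}

Fix a point $p$ of the slice $\{t_0\}\times\mathbb{S}^3$ and put
$r=a(t_0)$. Write $t=t_0+rx_1$, and let $x'=(x_2,x_3,x_4)$ be stereographic
coordinates on $\mathbb{S}^3$ centered at $p$, so that
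$d\sigma^2=(1+|x'|^2/4)^{-2}|dx'|^2$. The rescaled metric
$\tilde g=r^{-2}g$ is then
\begin{equation}\label{metric}
\tilde g=dx_1^2+f^{-2}|dx'|^2,\qquad
f(x)=\Big(1+\frac{|x'|^2}{4}\Big)\frac{r}{a(t_0+rx_1)}.
\end{equation}
Note that $\tilde g_{ij}(0)=\delta_{ij}$, and that \eqref{metric} is the
same for all points $p$ of the slice. Let $\gamma^1,\dots,\gamma^4$ be the
$4\times4$ gamma matrices, with
$\gamma^i\gamma^j+\gamma^j\gamma^i=-2\delta^{ij}$. Any product of them has
trace $0$ or $\pm4$.

\begin{proposition}
In the orthonormal frame $e_1=\partial_1$, $e_j=f\partial_j$ $(j=2,3,4)$,
the Dirac operator $\tilde D=rD$ of $\tilde g$ is
\begin{equation}\label{dirac}
\tilde D=\gamma^1\Big(\partial_1-\frac32(\partial_1\log f)\Big)
+\sum_{j=2}^4\gamma^j\big(f\partial_j-(\partial_jf)\big).
\end{equation}
\end{proposition}

\begin{proof}
In any orthonormal frame the Dirac operator is
$\sum_i\gamma^i\big(e_i+\frac14\sum_{j,k}
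\langle\nabla_{e_i}e_j,e_k\rangle\gamma^j\gamma^k\big)$, see
\cite[Chapter II]{LM}. Here $[e_i,e_j]$ lies in the span of $e_i$ and
$e_j$, so the terms with $i,j,k$ distinct vanish by Koszul's formula. The
others add up to $\sum_j\gamma^j(e_j+\frac12\Div e_j)$. The volume form is
$f^{-3}dx$, so $\Div e_1=-3\,\partial_1\log f$ and
$\Div e_j=-2\,\partial_jf$ for $j\ge2$.
\end{proof}

\section{Heat Coefficients as Values of Polynomials}\label{Heat}

\subsection{Two small time expansions.}

Let $D$ be the Dirac operator of a closed $4$-dimensional spin manifold
with geodesic distance $d$, and let $K_s(p,x)$ be the kernel of
$e^{-sD^2}$. The theorem of Minakshisundaram and Pleijel, in the form given
in \cite[Theorem 2.30]{BGV}, provides smooth kernels $u_k(p,x)$, locally
determined by the metric, such that for every $N>2$
\begin{equation}\label{MP}
K_s(p,x)=\frac{e^{-d(p,x)^2/4s}}{(4\pi s)^2}\sum_{k=0}^Ns^ku_k(p,x)
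+O(s^{N-2})\qquad(s\to0^+),
\end{equation}
uniformly for $x$ in a fixed neighborhood of $p$.

The second expansion is Taylor's formula in $s$. For a smooth spinor
$\psi$, the $k$-th derivative of $e^{-sD^2}\psi$ is
$e^{-sD^2}(-D^2)^k\psi$, which tends uniformly to $(-D^2)^k\psi$ as
$s\to0^+$. Hence
\begin{equation}\label{Taylor}
(e^{-sD^2}\psi)(p)\sim\sum_{k\ge0}\frac{(-s)^k}{k!}\,(D^{2k}\psi)(p).
\end{equation}

\subsection{The interpolation property.}

Choose any coordinates $x$ centered at $p$ with $g_{ij}(0)=\delta_{ij}$,
and any trivialization of the spinor bundle near $p$. Operators act on
matrix-valued functions column by column, and a scalar function is regarded
as a multiple of the identity matrix.

\begin{proposition}\label{interp}
For each $n\ge0$ there is a polynomial $P_n$ of degree at most $3n$ such
that $P_n(-2)=\tr u_n(p,p)$ and
\begin{equation}\label{values}
P_n(l)=\frac{(-1)^{n+l}}{4^l\,(l+1)!\,(n+l)!}\,
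\tr\big(D^{2n+2l}|x|^{2l}\big)(0),\qquad l=0,1,2,\dots.
\end{equation}
\end{proposition}

\begin{proof}
Near $0$ the function $d(p,x)^2$ is smooth and equals $|x|^2+O(|x|^3)$, so
it can be written as $\sum q_{ij}(x)x_ix_j$ with $q$ smooth and symmetric
and $q(0)=I$. Let $\chi$ be a smooth cutoff function, equal to $1$ near $0$
and supported in a ball where \eqref{MP} holds and $q\ge\frac12I$. We
compute in two ways the coefficient of $s^{n+l}$ in the expansion of
\[
\mu(s)=\tr\big(e^{-sD^2}(\chi|x|^{2l})\big)(p).
\]
By \eqref{Taylor}, it is $4^l(l+1)!$ times the right side of
\eqref{values}.

Next we use \eqref{MP} with $N=n+l+3$. Put
$v_k(x)=\chi(x)\sqrt{\det g(x)}\,\tr u_k(p,x)$. The substitution
$s=\varepsilon^2$, $x=2\varepsilon y$ gives
\begin{gather*}
\mu(\varepsilon^2)=\frac{4^l\varepsilon^{2l}}{\pi^2}
\int_{\mathbb{R}^4}|y|^{2l}F(\varepsilon,y)\,dy
+O(\varepsilon^{2n+2l+2}),\\
F(\varepsilon,y)=\exp\Big(-\sum_{i,j}q_{ij}(2\varepsilon y)y_iy_j\Big)
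\sum_{k=0}^N\varepsilon^{2k}v_k(2\varepsilon y),
\end{gather*}
where $F=0$ if $2\varepsilon y$ is outside the support of $\chi$. Each
differentiation in $\varepsilon$ brings out at most three factors $y_i$.
Thus $|\partial_\varepsilon^mF|\le C_m(1+|y|)^{3m}e^{-|y|^2/2}$ for
$|\varepsilon|\le1$, which allows us to take the Taylor expansion in
$\varepsilon$ under the integral sign. For the same reason, the coefficient
of $\varepsilon^{2n}$ in $F$ is $h(y)e^{-|y|^2}$ for a polynomial $h$ of
degree at most $6n$. Only the terms with $k\le n$ contribute to $h$, so $h$
is independent of $l$. Setting $y=0$ shows that $h(0)=\tr u_n(p,p)$.

The mean of $h$ over the sphere $|y|^2=z$ has the form
$\sum_{j=0}^{3n}b_jz^j$, since terms of odd degree have mean zero, and
$b_0=h(0)$. In the variable $z$ the radial part of $dy$ is $\pi^2z\,dz$.
The coefficient of $s^{n+l}$ in $\mu(s)$ is therefore
\[
4^l\sum_{j=0}^{3n}b_j\int_0^\infty z^{l+j+1}e^{-z}\,dz
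=4^l\sum_{j=0}^{3n}b_j\,(l+j+1)!.
\]
Dividing by $4^l(l+1)!$, we obtain \eqref{values} with
\[
P_n(l)=b_0+\sum_{j=1}^{3n}b_j\,(l+2)(l+3)\cdots(l+j+1).
\]
At $l=-2$ only $b_0=\tr u_n(p,p)$ remains.
\end{proof}

\subsection{The terms $a_{2n}$ and a comparison with known values.}

For a Robertson-Walker metric, the terms of the spectral action are, in the
normalization of \cite{CCRW,FGK},
\[
a_{2n}(t_0)=\frac1{16\pi^2}\int_{\{t_0\}\times\mathbb{S}^3}
\tr u_n(p,p)\,dvol(p).
\]
They depend only on $a$ near $t_0$. We may thus take $a$ to be periodic and
work on the closed manifold $\mathbb{S}^1\times\mathbb{S}^3$.

From now on, $P_n$ is the polynomial of Proposition \ref{interp} for the
operator $\tilde D$ in \eqref{dirac}. It is the same at all points of the
slice. The heat kernels of $g$ and $\tilde g$ are related by
$K_s=r^{-4}\tilde K_{s/r^2}$, so $\tr u_n(p,p)=r^{-2n}P_n(-2)$. As the
slice has volume $2\pi^2r^3$, we get
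\begin{equation}\label{a2n}
a_{2n}(t_0)=\frac{P_n(-2)}{8\,a(t_0)^{2n-3}}.
\end{equation}

As a check, which is not needed in the sequel, direct calculation from
\eqref{dirac} and \eqref{values} gives $P_0=4$ and
\[
P_1(l)=6aa''+3a'^2-6+3l+\frac23\big(7a'^2-2aa''+5\big)\binom l2
+\frac{15}4a'^2\binom l3.
\]
Hence $a_0=a^3/2$ and $a_2=a(aa''+a'^2-1)/4$, as found in \cite{CCRW}.

\section{The Conjecture of Chamseddine and Connes}\label{Conjecture}

It remains to inspect the values \eqref{values}. Put
$c_j=a(t_0)^{j-1}a^{(j)}(t_0)$ and $R_m=\mathbb{Q}[c_1,\dots,c_m]$, with
$R_0=\mathbb{Q}$. We view the $c_j$ as functions of the pair $(a,t_0)$, so
an element of $R_m$ is given by one and the same polynomial for all scale
factors and all times.

\begin{lemma}\label{rational}
For all integers $n,l\ge0$ we have
$\tr\big(\tilde D^{2n+2l}|x|^{2l}\big)(0)\in R_{2n}$.
\end{lemma}

\begin{proof}
Consider the formal power series in $x$ whose terms of degree $m$ have
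coefficients in $R_m$, for every $m$. They form a $\mathbb{Q}$-algebra,
which contains the inverse and the logarithm of each of its elements with
constant term $1$. It contains $1+|x'|^2/4$ and the Taylor series
$1+\sum_{j\ge1}c_jx_1^j/j!$ of $a(t_0+rx_1)/r$. Hence it contains the
Taylor series of $f$ and of $\log f$.

Substituting these series in \eqref{dirac} gives
$\tilde D=\sum_{m\ge0}D_m$, where $D_0=\sum_j\gamma^j\partial_j$ and, for
$m\ge1$, $D_m$ comes from the terms of degree $m$ in $f$ and $\log f$. The
operator $D_m$ changes the degree of a homogeneous polynomial by $m-1$, and
its coefficients are $R_m$-linear combinations of gamma matrices.
Evaluation at $0$ selects the terms of degree zero, so
\[
\big(\tilde D^{2n+2l}|x|^{2l}\big)(0)
=\sum_{m_1+\dots+m_{2n+2l}=2n}D_{m_1}\cdots D_{m_{2n+2l}}|x|^{2l}.
\]
Every $m_i$ is at most $2n$. The sum is therefore an $R_{2n}$-linear
combination of products of gamma matrices, and these have integer traces.
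\end{proof}

\begin{theorem}
For every $n\ge0$ there is a polynomial $Q_{2n}$ with rational coefficients
such that, for every Robertson-Walker metric with scale factor $a(t)$,
\[
a_{2n}(t)=\frac{Q_{2n}\big(a(t),a'(t),\dots,a^{(2n)}(t)\big)}{a(t)^{2n-3}}.
\]
\end{theorem}

\begin{proof}
By \eqref{values} and Lemma \ref{rational}, the values
$P_n(0),\dots,P_n(3n)$ lie in $R_{2n}$. Since $\deg P_n\le3n$, Lagrange
interpolation gives
\[
P_n(-2)=\sum_{l=0}^{3n}(-1)^l(l+1)\binom{3n+2}{l+2}P_n(l)\in R_{2n}.
\]
The elements of $R_{2n}$ are polynomials over $\mathbb{Q}$ in
$a(t_0),\dots,a^{(2n)}(t_0)$, and the theorem follows from \eqref{a2n}.
\end{proof}

\section{Conclusions}\label{Conclusions}

The rationality of the terms $a_{2n}$ rests on two facts. A heat
coefficient is a fixed rational combination of finitely many of the numbers
$\tr(D^{2n+2l}|x|^{2l})(0)$, and a Robertson-Walker metric has a chart in
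which the Taylor coefficients of $\tilde D$ are rational polynomials in the
quantities $a^{j-1}a^{(j)}$. The power $a^{3-2n}$ comes from scaling.

Written out, the proof gives
\[
Q_{2n}=\frac{(-1)^n}{8}\sum_{l=0}^{3n}\binom{3n+2}{l+2}
\frac{\tr\big(\tilde D^{2n+2l}|x|^{2l}\big)(0)}{4^l\,l!\,(n+l)!}.
\]
This is Polterovich's formula \cite{Pol1} for the square of the operator
\eqref{dirac}, with the coordinate norm in place of the geodesic distance.
Its binomial coefficients arise here from the Lagrange weights for the
nodes $0,\dots,3n$ at the point $-2$.

\end{document}
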